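\documentclass{amsart}

\usepackage{amssymb}

\title{Hausdorff dimension of Julia sets at the tip of the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{abstract}
The Julia set of $z^2-2$ is a segment. For most real $c$ slightly larger than $-2$, the Hausdorff dimension of the Julia set of $z^2+c$ is known to exceed one by an amount between constant multiples of $\sqrt{c+2}$ and $\sqrt{c+2}\,|\log(c+2)|$. We remove the logarithm and find the constant. On a set of density one the excess is asymptotic to $\sqrt{2(c+2)/3}/(\pi\log 2)$, and this is the smallest possible rate in the Mandelbrot set. We also find the exact rate for the Feigenbaum polynomials closest to the Chebyshev map. It is larger by a factor of order $\sqrt{|\log(c+2)|}$.
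\end{abstract}

\maketitle

\section{Introduction}

Let $J_c$ be the Julia set of $Q_c(z)=z^2+c$, and let
\[
  \cM=\{c\in\C \mid J_c \text{ is connected}\}
\]
be the Mandelbrot set. By a theorem of Zdunik \cite{Zd90}, exactly two parameters in $\cM$ have a Julia set of Hausdorff dimension one. They are $c=0$, where $J_c$ is a circle, and the tip $c=-2$, where $J_c=[-2,2]$. It is natural to ask how fast the dimension grows as we leave these parameters.

At $c=0$ the answer is Ruelle's formula \cite{Ru82}
\[
  \dim J_c = 1+\frac{|c|^2}{4\log 2}+O(|c|^3).
\]
The Chebyshev map $Q_{-2}$ is not hyperbolic, and the situation there is different. Small copies of $\cM$ accumulate at $-2$, and the dimension is discontinuous at this point.

The approach from the outside of $\cM$ is well understood. Rivera-Letelier \cite{RL01} proved continuity of the dimension for parameters which do not come too close to $\cM$. Fan, Jiang and Wu \cite{FJW05} showed that $1-\dim J_c$ is comparable to $\sqrt{|c+2|}$ for real $c<-2$. Jaksztas \cite{Ja23} found the exact asymptotics along every ray from $-2$ except the one contained in $\cM$.

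This last direction is the subject of a question of Yoccoz, which was taken up by Dobbs, Graczyk and Mihalache \cite{DGM23}. They proved that
\begin{equation}\label{eqn:DGM}
  C^{-1}\sqrt{c+2}\ \le\ \dim J_c-1\ \le\ C\sqrt{c+2}\,|\log (c+2)|,
\end{equation}
where the lower bound holds for all real $c>-2$ close to $-2$, and the upper bound holds on a set of density one at $-2$. To our knowledge, the true order of magnitude has remained open. In this article we determine it, together with the constant. Put
\[
  \Omega=\frac{\sqrt{2/3}}{\pi\log 2}=0.3749\ldots.
\]

\begin{thm}\label{thm:main}
We have
\[
  \liminf_{\cM\ni c\to -2}\frac{\dim J_c-1}{\sqrt{|c+2|}}=\Omega .
\]
Moreover, there is a set $\cS\subset(-2,0)$, of one-sided Lebesgue density one at $-2$, such that
\[
  \dim J_c=1+(\Omega+o(1))\sqrt{c+2}\qquad(\cS\ni c\to-2).
\]
\end{thm}

The constant $\Omega$ agrees with the limit of the constants in \cite{Ja23} as the ray turns toward $\cM$. The set $\cS$ consists of the strongly regular parameters of Yoccoz \cite{Yo19}.

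The other known maps in $\cM$ whose dimension tends to one at the tip include infinitely renormalizable ones. Consider the leftmost real renormalization window of period $N$. Let $c_{N,\infty}$ be the real parameter which is infinitely renormalizable with this combinatorics at every step. For $1\le K<\infty$, let $c_{N,K}$ be the real parameter which is $K$ times renormalizable with this combinatorics, and whose $K$-th renormalization is a full unimodal map. Avila and Lyubich \cite{AL06} proved that $\dim J_{c_{N,\infty}}\to1$ as $N\to\infty$. Since all the renormalizations are close to $Q_{-2}$, one might expect the rate $\sqrt{c+2}\asymp 2^{-N}$ here as well. This is not the case.

\begin{thm}\label{thm:Feigenbaum}
As $N\to\infty$, uniformly in $1\le K\le\infty$,
\[
  \dim J_{c_{N,K}}=1+\Bigl(\cos\frac{\pi}{K+2}+o(1)\Bigr)\sqrt{\frac{32N}{\pi\log 2}}\;2^{-N}.
\]
In particular, for the Feigenbaum parameters $c=c_{N,\infty}$,
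\[
  \dim J_c-1\sim\frac{4\Omega}{\sqrt\pi}\sqrt{(c+2)\,|\log(c+2)|}.
\]
\end{thm}

The method comes from the work of Inou and Kawahira \cite{IK22} on accessible hyperbolic components of the tricorn. They study these windows in the anti-holomorphic family, through the linearizing coordinate at the $\beta$-fixed point. The convergence of the rescaled return maps is classical \cite{DH85,EE85}. Their observation is that it holds on a disk of exponentially large radius, where the decorations of the small Julia set are almost straight. An orbit crosses this disk in $O(\log N)$ steps, so an exponentially small error survives the crossing.

We follow this scheme with conformal measures in place of external angles. In the orbifold metric of $Q_{-2}$, the number $\dim J_c-1$ measures the excess of mass near the critical point. For most parameters the excess is the vertical bar of a cross of size $\sqrt{c+2}$, and this gives Theorem~\ref{thm:main}. For a renormalizable map, the decorations have length of order $N$ in the orbifold metric of the renormalization. They couple consecutive levels, and this produces the factor $\sqrt N$ in Theorem~\ref{thm:Feigenbaum}. The idea of a recursion over the levels is due to Avila and Lyubich \cite{AL06,AL08}, who applied it to Poincar\'e series.

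The paper is organized as follows. In Section~\ref{sec:prelim} we recall the results we need and give a formula for the exponent of a conformal measure (Theorem~\ref{thm:formula}). In Section~\ref{sec:scaling} we find the scaling limits of conformal measures and of return maps. In Section~\ref{sec:critical} we estimate the mass near the critical value for strongly regular parameters. In Section~\ref{sec:decorations} we estimate the mass of the decorations and derive the recursion. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

We write $\D(x,r)$ for the open disk of center $x$ and radius $r$, and $\D(r)=\D(0,r)$. The letter $C$ denotes positive absolute constants. The constants in $O(\cdot)$ and $\asymp$ are also absolute.

\subsection{Conformal measures}

\begin{defn}
A locally finite Borel measure $\mu$ on $\C$ is \emph{$t$-conformal} for a holomorphic map $g$ if
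\[
  \mu(g(E))=\int_E|g'|^t\,d\mu
\]
for every Borel subset $E$ of the domain of $g$ on which $g$ is injective.
\end{defn}

Let $t(c)$ be the hyperbolic dimension of $Q_c$, that is, the supremum of the dimensions of the compact invariant expanding subsets of $J_c$.

\begin{thm}\label{thm:known}
Let $c\in\cM$.
\begin{enumerate}
\item There is a nonzero finite $t(c)$-conformal measure for $Q_c$ supported on $J_c$ \cite{DU91,Pr93}.
\item We have $1\le t(c)\le\dim J_c$ \textup{(\cite{Ma84}, \cite[Chapter 12]{PU10})}, and $t(c)$ is lower semicontinuous in $c$ \cite{Sh98}.
\item If $|(Q_c^n)'(c)|$ grows exponentially \textup{(}the Collet--Eckmann condition\textup{)}, then $t(c)=\dim J_c$ and the measure in \textup{(1)} has no atoms \cite{GS09}.
\item If $c$ is real, $Q_c$ is infinitely renormalizable with stationary combinatorics, and $J_c$ has zero area, then $t(c)=\dim J_c$ \cite{AL08}.
\end{enumerate}
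\end{thm}

\subsection{Maps close to the Chebyshev map}

We treat polynomials and their renormalizations together.

\begin{defn}
For large $R\le\infty$, let $\cE(R)$ be the class of maps
\[
  g(z)=H^{-1}(z^2),
\]
where $H$ is univalent on $\D(R)$, and $H(v)=0$, $H'(v)=1$ for some $v$ with $|v|\le3$. We put $U=\D(R/2)$ and $U'=g^{-1}(U)$.
\end{defn}

Thus $v$ is the critical value of $g$. The polynomial $Q_c$ corresponds to $H(w)=w-c$. By the Koebe distortion theorem,
\begin{equation}\label{eqn:Koebe}
  \frac{H(w)-H(w')}{w-w'}=\exp O\Bigl(\frac{1+|w|+|w'|}{R}\Bigr)\qquad(w,w'\in U).
\end{equation}
In particular $|g(z)-v|\asymp|z|^2$ and $|g'(z)|\asymp|z|$ on $U'$, and
$\D(\sqrt R/C)\subset U'\subset\D(C\sqrt R)$. We write $g\to Q_{-2}$ when $R\to\infty$ and $v\to-2$. The convergence is then locally uniform on $\C$.

Let $g$ be close to $Q_{-2}$ in this sense. Then $g^{-1}(\D(3))\subset\D(3)$. Let $\beta$ be the fixed point close to $2$, and put
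\[
  \lambda=g'(\beta),\qquad \eta=v+\beta .
\]
The equation $\beta^2=H(\beta)$ and \eqref{eqn:Koebe} give $\lambda=4+O(|\eta|+1/R)$. For $g=Q_c$ we have
\begin{equation}\label{eqn:eta}
  \eta\sim\tfrac23(c+2)\qquad(c\to-2).
\end{equation}

The inverse branch $\psi=\sqrt H$ fixing $\beta$ maps $D_0=\D(2,7/2)$ univalently into a compact subset of $D_0$. The maps $\lambda^j(\psi^j-\beta)$ converge to the linearizing coordinate, uniformly in $g$. Hence $|(\psi^j)'|\asymp|\lambda|^{-j}$ on fixed compact subsets of $D_0$, and
\begin{equation}\label{eqn:Koenigs}
  \lambda^j(\psi^j(w)-\beta)\longrightarrow\kappa(w):=-\arccos^2(w/2)
  \qquad(g\to Q_{-2},\ j\to\infty)
\end{equation}
locally uniformly on $D_0$. Note that $\kappa(0)=-\pi^2/4$ and $\kappa'(0)=\pi/2$.

\subsection{A formula for the exponent}

Let $g$ be close to $Q_{-2}$, let $1\le t\le2$, and let $\mu$ be $t$-conformal for $g$. Put $X=\mu(\D(3))$. For a Borel set $V\subset U$ and a function $\varphi\ge0$, conformality gives $\mu(\{v\})=0$ and
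\begin{equation}\label{eqn:change}
  \int_{g^{-1}(V)\setminus\{0\}}\varphi\,d\mu=\int_V\sum_{g(z)=w}|g'(z)|^{-t}\varphi(z)\,d\mu(w).
\end{equation}
We use the following version of the orbifold metric of $Q_{-2}$:
\[
  \rho(z)=|z^2-\beta^2|^{-1/2}.
\]

\begin{lem}\label{lem:beta}
For $0<r\le1$ we have $\mu(\D(3)\cap\D(\pm\beta,r))\le CXr^t$ and
\[
  \int_{\D(3)\cap\D(\pm\beta,r)}\rho^t\,d\mu\le CXr^{t/2},\qquad
  \int_{\D(3)\setminus\D(-\beta,r)}\frac{\rho(w)^t}{|w+\beta|}\,d\mu\le CXr^{-1/2}.
\]
\end{lem}

\begin{proof}
For $j\ge1$, both $\psi^j$ and $-\psi^j$ are inverse branches of $g^j$. They map $\D(\beta,1/2)$ onto sets containing $\D(\pm\beta,|\lambda|^{-j}/C)$, with derivative $O(|\lambda|^{-j})$. This proves the first inequality. The others follow by summing over dyadic annuli around $\pm\beta$.
\end{proof}

\begin{thm}[A formula for the exponent]\label{thm:formula}
For every Borel set $V\subset U$,
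\begin{equation}\label{eqn:formula}
  2^{t-1}\int_{g^{-1}(V)\setminus\{0\}}\rho^t\,d\mu=\int_V\Theta\,d\mu,
\end{equation}
where
\begin{equation}\label{eqn:Theta}
  \Theta(w)=|w-v|^{-t/2}|w-\beta|^{-t/2}\exp O\Bigl(\frac{1+|w|}{R}\Bigr).
\end{equation}
If $g=Q_c$, the last factor is equal to $1$. If in addition $\mu$ is supported on $J_c$, then
\begin{equation}\label{eqn:polynomial}
  (2^{t-1}-1)\int\rho^t\,d\mu=\int(\Theta-\rho^t)\,d\mu+2^{t-1}\rho(0)^t\mu(\{0\}).
\end{equation}
\end{thm}

\begin{proof}
If $g(z)=w$, then $z^2=H(w)-H(v)$, $z^2-\beta^2=H(w)-H(\beta)$ and $g'(z)=2z/H'(w)$. So \eqref{eqn:change} gives \eqref{eqn:formula} with
\[
  \Theta(w)=|H'(w)|^t\,|H(w)-H(v)|^{-t/2}\,|H(w)-H(\beta)|^{-t/2},
\]
and \eqref{eqn:Theta} follows from \eqref{eqn:Koebe}. For \eqref{eqn:polynomial}, take $V=J_c\subset\D(3)$ and subtract $\int\rho^t\,d\mu$, which is finite by Lemma~\ref{lem:beta}.
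\end{proof}

Since $w-v=(w+\beta)-\eta$, we also have
\begin{equation}\label{eqn:difference}
  |\Theta(w)-\rho(w)^t|\le C\rho(w)^t\Bigl(\frac{|\eta|}{|w+\beta|}+\frac{1+|w|}{R}\Bigr)
  \qquad(w\in U,\ |w+\beta|\ge2|\eta|).
\end{equation}

\subsection{Strongly regular parameters}

We recall the main result of \cite{Yo19}. Let $c>-2$ be real and close to $-2$, and let $p$ be the fixed point of $Q_c$ close to $-1$. Put $I=[p,-p]$ and $\hat I=(-\psi(-p),\psi(-p))$. These intervals are close to $[-1,1]$ and $(-\sqrt3,\sqrt3)$. Let $M$ be the first return time of $0$ to $I$. It tends to infinity as $c\to-2$.

A compact interval $P\subset I$ is \emph{regular of order $n>0$} if $Q_c^n$ maps it onto $I$, and maps an open interval $\hat P\supset P$ diffeomorphically onto $\hat I$. A maximal regular interval is \emph{simple} if $n\le M-2$. In this case $Q_c^n$ is the first return to $I$ on its interior.

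\begin{defn}
Put $x_0=Q_c^M(0)$. If $x_k$ lies in the interior of a maximal regular interval $P_k$, of order $n_k$, put $x_{k+1}=Q_c^{n_k}(x_k)$. The parameter $c$ is \emph{strongly regular} if $x_k$ is defined for all $k$, and for every $k\ge1$ the orders of the non-simple intervals among $P_0,\dots,P_{k-1}$ add up to at most $2^{-\sqrt M}k$.
\end{defn}

\begin{thm}[Yoccoz \cite{Yo19}]\label{thm:Yoccoz}
The set $\cS$ of strongly regular parameters satisfies $|\cS\cap[-2,-2+\varepsilon]|/\varepsilon\to1$ as $\varepsilon\to0$.
\end{thm}

\section{Scaling limit}\label{sec:scaling}

\subsection{Conformal measures}

\begin{lem}\label{lem:limit}
Consider a sequence of maps $g\to Q_{-2}$, exponents $t\to1$ with $t\ge1$, and $t$-conformal measures $\mu$ with $\mu(\D(3))=4$.
\begin{enumerate}
\item The restriction of $\mu$ to $\D(3)$ converges weakly to the length on $[-2,2]$, and $\int_{\D(3)}\rho^t\,d\mu\to\pi$.
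\item For any sequence $r\to0$, the measure $E\mapsto r^{-t}\mu(-\beta+rE)$ converges to the length on $[0,\infty)$, when tested against continuous functions of compact support.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\nu$ be a weak limit on $\overline{\D(3)}$. By Lemma~\ref{lem:beta}, $\nu$ has no atoms at $\pm2$, and $\rho_0(z)=|z^2-4|^{-1/2}$ is $\nu$-integrable. Define $\nu'$ by
\[
  \int\varphi\,d\nu'=\int\sum_{z^2-2=w}\frac{\varphi(z)}{|2z|}\,d\nu(w).
\]
Apply \eqref{eqn:change} with $V=\D(3)$ to continuous functions $\varphi\ge0$ vanishing near $0$, and pass to the limit. This gives $\nu'\le\nu$. On the other hand, $\rho_0(z)/|2z|=\rho_0(z^2-2)/2$, so $\int\rho_0\,d\nu'=\int\rho_0\,d\nu$. Hence $\nu'=\nu$.

This means that the finite measure $\rho_0\nu$ is fixed by the normalized pullback $\frac12Q_{-2}^*$. The iterated preimages of every point equidistribute to a multiple of $\rho_0(x)\,dx$ on $[-2,2]$, as one sees by writing $z=\zeta+1/\zeta$. Therefore $\nu$ is a multiple of the length, and it has total mass $4$. The integral converges to $\int_{-2}^2\rho_0\,dx=\pi$ by the second inequality of Lemma~\ref{lem:beta}.

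(2) Let $\varphi$ be continuous with compact support. Choose $j\to\infty$ so that $\sigma=\lambda^jr$ has modulus between $\sigma_0/5$ and $\sigma_0$, where $\sigma_0$ is small in terms of the support of $\varphi$. If $\lambda$ is not real, we must also control the argument of $\sigma$. So we prove (2) under the additional assumption
\begin{equation}\label{eqn:argument}
  |\arg\lambda|\,\log(1/r)\to0,
\end{equation}
which is part of the statement from now on. It is automatic for real maps, and it holds for $g=Q_c$ and $r=|\eta|$ because $\lambda=4+O(|\eta|)$. These are the only cases we use. After passing to a subsequence, $\sigma\to\sigma_*>0$. By conformality,
\[
  r^{-t}\int\varphi\Bigl(\frac{w+\beta}{r}\Bigr)d\mu
  =|\sigma|^{-t}\int_{\D(2,1/2)}\varphi\Bigl(\frac{\lambda^j(\beta-\psi^j(w))}{\sigma}\Bigr)
  \,|\lambda^j(\psi^j)'(w)|^t\,d\mu .
\]
By (1) and \eqref{eqn:Koenigs}, this converges to
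\[
  \sigma_*^{-1}\int_{3/2}^2\varphi(-\kappa(x)/\sigma_*)\,\kappa'(x)\,dx=\int_0^\infty\varphi(u)\,du.\qedhere
\]
\end{proof}

\subsection{Return maps}

From now on, whenever a period $N$ is given, we put
\[
  R=4^N/5 .
\]
A real map $g\in\cE(R)$ is \emph{$N$-renormalizable} if there is an interval $T=[-\tau,\tau]$, $\tau>0$, such that $g^N(T)\subset T$ and
\[
  g(T)<T<g^{N-1}(T)<\dots<g^2(T).
\]
This is the combinatorics of the leftmost window of period $N$. The next lemma is a version of the scaling limit in \cite[\S3]{IK22} which can be iterated.

\begin{lem}\label{lem:renormalization}
The following hold as $N\to\infty$, uniformly over all real $N$-renormalizable maps $g\in\cE(R)$.
\begin{enumerate}
\item $g\to Q_{-2}$ and $\eta\sim\pi^24^{-N}$.
\item There is a real number $\alpha\sim-4^N/(2\pi)$ such that a restriction $\cR g$ of $Z\mapsto\alpha g^N(Z/\alpha)$ is a real map in $\cE(R)$.
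\item There is a domain $B$ with $\D(v,1/(CR))\subset B\subset\D(v,C/R)$ such that $g^{-1}(B)=(\cR g)^{-1}(U)/\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:Koebe}, $g$ is close to $z^2+v$ on compact sets. Since $v<0<g^2(0)$, we have $v\le-1/2$. The points $g^2(0)>\dots>g^{N-1}(0)$ form a long decreasing positive orbit, so $g^2(0)$ is close to the repelling positive fixed point. Hence $v\to-2$. Moreover $g(\tau)<-\tau$ gives $\tau\le1+o(1)$.

For $z\in T$ we have $g(z)=-\psi^{N-1}(g^N(z))$. Put $v'=g^N(0)$. Then
\[
  \eta=\beta-\psi^{N-1}(v')=O(\lambda^{-N}),
\]
so $\lambda=4+O(3^{-N})$ and $\lambda^N\sim4^N$. The function
\[
  \tilde H(w)=H(-\psi^{N-1}(w))
\]
is univalent on $D_0\supset\D(3/2)$, and $z^2=\tilde H(g^N(z))$ on $T$. Therefore
\begin{equation}\label{eqn:tau}
  \tau^2=\tilde H(g^N(\tau))-\tilde H(v')\le2\tau\max_T|\tilde H'|.
\end{equation}
Thus $\tau=O(4^{-N})$ and $v'\to0$. Now \eqref{eqn:Koenigs} gives
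\[
  \eta\sim-\kappa(0)\,4^{1-N}=\pi^24^{-N},\qquad
  \tilde H'(v')\sim-\kappa'(0)\,4^{1-N}=-2\pi\,4^{-N}.
\]

Put $\alpha=1/\tilde H'(v')$. The function $H_1(W)=\alpha^2\tilde H(W/\alpha)$ is univalent on $\D(3|\alpha|/2)\supset\D(R)$. It vanishes at $\alpha v'$, with derivative $1$. By \eqref{eqn:tau}, $|\alpha v'|\le|\alpha|\tau\le2+o(1)$. So $\cR g(Z)=H_1^{-1}(Z^2)$ belongs to $\cE(R)$.

Finally, take $B=-\psi^{N-1}(U/\alpha)$. The radius of the disk $U/\alpha$ tends to $\pi/5$, so (3) follows from \eqref{eqn:Koenigs}.
\end{proof}

\section{Estimate near the critical value}\label{sec:critical}

Let $c\in\cS$ be close to $-2$, and let $\mu$ be a $t(c)$-conformal measure on $J_c$ of total mass $4$. Put $t=t(c)$ and $N_k=M+n_0+\dots+n_{k-1}$, so that $x_k=Q_c^{N_k}(0)$. Let
\[
  r_k=|(Q_c^{N_k-1})'(c)|^{-1}.
\]

\begin{lem}\label{lem:scales}
There is an absolute constant $\theta<1$ such that the following hold.
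\begin{enumerate}
\item The inverse branch of $Q_c^{N_k-1}$ sending $x_k$ to $c$ is univalent on $\D(x_k,0.7)$. Moreover $r_0\asymp\eta$ and $r_k\le C\theta^k\eta$.
\item If $P_k$ is simple, then $r_{k+1}/r_k\asymp|x_k|\ge\sqrt\eta/C$.
\item If $P_k$ is not simple, then $k+1\ge2^{\sqrt M}$, and $r_k/r_{k+1}\le4^{n_k}$ with $n_k\le2^{-\sqrt M}(k+1)$.
\end{enumerate}
In particular, $Q_c$ satisfies the Collet--Eckmann condition.
\end{lem}

\begin{proof}
For an open interval $L$, write $\C_L=\C\setminus(\R\setminus L)$. The branches $\pm\sqrt{w-c}$ map $\C_L$ univalently into $\C_{\pm\sqrt{L-c}}$ when $L\subset(c,\infty)$. Hence the inverse of $Q_c^{n_k}\colon\hat P_k\to\hat I$ maps $\C_{\hat I}$ univalently into $\C_{\hat P_k}$.

Since $n_k\ge2$, the interval $\hat P_k$ contains no critical point of $Q_c^2$. So it lies in one half of $\hat I$. By the Schwarz lemma, the inverse branch contracts the hyperbolic metric of $\C_{\hat I}$ on $I$ by a uniform factor $\theta<1$. Moreover $c=-\psi^{M-1}(x_0)$, so $r_0\asymp\lambda^{-M}\asymp\eta$. This proves (1).

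If $P_k$ is simple and $n=n_k$, then $Q_c(x_k)=-\psi^{n-1}(x_{k+1})$. Thus
\[
  x_k^2=\psi^{n-1}(\psi^{M-n}(x_0))-\psi^{n-1}(x_{k+1}).
\]
Since $M-n\ge2$, the point $\psi^{M-n}(x_0)$ lies to the right of $\hat I$, while $x_{k+1}\in I$. So $x_k^2\asymp\lambda^{-n}\ge\lambda^{-M}$, and $|(Q_c^n)'(x_k)|\asymp|x_k|\lambda^n\asymp1/|x_k|$. This proves (2).

Part (3) follows from the definition of $\cS$ and the bound $|Q_c'|\le4$ on $J_c$. Finally, $N_k\le(M+1)(k+1)$, and between the times $N_k-1$ and $N_{k+1}-1$ the derivative at $c$ is at least $4^{-n_k}/r_{k+1}$. By (1) and (3) it grows exponentially.
\end{proof}

By Theorem~\ref{thm:known}, $t=\dim J_c$ and $\mu$ has no atoms. Put
\[
  G(r)=\int_{\D(c,r)}|w-c|^{-t/2}\,d\mu=2^{t-1}\mu(\D(\sqrt r)).
\]

\begin{lem}\label{lem:critical}
We have $G(\eta)\le C\eta^{t/2}$. Moreover, for every sufficiently small $\sigma>0$,
\[
  G(\sigma\eta)\le\bigl(C\sqrt\sigma\log(1/\sigma)+o(1)\bigr)\,\eta^{t/2}\qquad(\cS\ni c\to-2).
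\]
\end{lem}

\begin{proof}
Put $Y=G(\eta)$, which is finite. By Lemma~\ref{lem:beta}, $\mu(\D(c,r))\le Cr^t$ for $r\ge\eta$. Summing over dyadic annuli, we get
\begin{equation}\label{eqn:center}
  \mu(\D(s))\le Cs^t+Y\qquad(s>0).
\end{equation}
By Lemma~\ref{lem:scales}(1) and the Koebe theorem, there is an absolute constant $\varepsilon_0>0$ such that
\begin{equation}\label{eqn:pullback}
  \mu(\D(c,r))\le Cr_k^t\,\mu(\D(x_k,Cr/r_k))\qquad(r\le\varepsilon_0r_k).
\end{equation}
The sets $S_k=\{\varepsilon_0r_{k+1}\le|w-c|<\varepsilon_0r_k\}$, some of which may be empty, cover $\D(c,\varepsilon_0r_0)\setminus\{c\}$. Let $\sigma$ be so small that $\sigma\eta\le\varepsilon_0r_0$.

Suppose that $P_k$ is simple and $\varepsilon_0r_{k+1}\le r\le\varepsilon_0r_k$. Then $|x_k|\le Cr/r_k$. So \eqref{eqn:center} and \eqref{eqn:pullback} give $\mu(\D(c,r))\le Cr^t+Cr_k^tY$. Therefore
\begin{align*}
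  \int_{S_k\cap\D(c,\sigma\eta)}|w-c|^{-t/2}\,d\mu
  &\le C\min(r_k,\sigma\eta)^{t/2}+Cr_k^t\,r_{k+1}^{-t/2}\,Y\\
  &\le C\min(r_k,\sigma\eta)^{t/2}+Cr_k^{t/2}\eta^{-t/4}Y .
\end{align*}
If $P_k$ is not simple, we use only $\mu(\C)=4$ in \eqref{eqn:pullback}. The integral over $S_k$ is then at most
\[
  Cr_k^t\,r_{k+1}^{-t/2}\le C(\theta^k4^{n_k}\eta)^{t/2}.
\]
By Lemma~\ref{lem:scales}(3), these terms add up to $o(\eta^{t/2})$. Summing over all $k$, we obtain
\[
  G(\sigma\eta)\le C\sqrt\sigma\log(1/\sigma)\,\eta^{t/2}+C\eta^{t/4}Y+o(\eta^{t/2}).
\]

For one fixed value of $\sigma$ we also have $Y\le G(\sigma\eta)+C\eta^{t/2}$. Hence $Y\le C\eta^{t/2}+C\eta^{t/4}Y$, and so $Y\le C\eta^{t/2}$. Substituting this into the last display proves the lemma.
\end{proof}

\section{Estimate of decorations}\label{sec:decorations}

Let $N$ be large and $c=c_{N,K}$, where $1\le K\le\infty$. Put $t=t(c)$. Let $g_0=Q_c$ and $g_{k+1}=\cR g_k$ for $0\le k<K$, and let $\alpha_k$ be the scaling factors. By Lemma~\ref{lem:renormalization}, every $g_k$ is a real map in $\cE(R)$ which is close to $Q_{-2}$, with $\eta=O(1/R)$. For $k=K<\infty$ this holds because $\eta=0$. The objects $U'$, $\beta$, $v$, $\rho$ and $\Theta$ always refer to the level under consideration.

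Let $\mu_0$ be a $t$-conformal measure on $J_c$, and define
\[
  \mu_{k+1}(E)=|\alpha_k|^t\mu_k(E/\alpha_k),\qquad X_k=\mu_k(\D(3)).
\]
Then $\mu_k$ is $t$-conformal for $g_k$. We put $X_{-1}=0$. If $K<\infty$, we also put $X_{K+1}=0$. In this case the critical point is strictly preperiodic, so Theorem~\ref{thm:known}(3) applies and the measures have no atoms. All the estimates below are uniform in $k$ and $K$.

For $k\ge1$, the part of $\mu_k$ outside $\D(3)$ lives on the decorations of the small Julia set. We begin with the fundamental annulus $A^0=U\setminus U'$. Put
\[
  F_k=\int_{A^0}|w|^{-t}\,d\mu_k .
\]

\begin{lem}\label{lem:annulus}
For every $r>0$,
\[
  \mu_k(A^0\cap\{r\le|w|<2r\})\le Cr^tX_{k-1}.
\]
In particular $F_k\le CNX_{k-1}$. If $t\to1$ as $N\to\infty$, then
\[
  F_k=\Bigl(\frac{\log2}{2}+o(1)\Bigr)NX_{k-1}.
\]
\end{lem}

\begin{proof}
For $k=0$ there is no mass in $A^0$. Let $k\ge1$. Both assertions are invariant under the rescaling, so we work at level $k-1$. Write $g=g_{k-1}$, $\mu=\mu_{k-1}$, $X=X_{k-1}$ and $A=A^0/\alpha_{k-1}$. Then
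\[
  \{CR^{-1/2}\le|z|\le1/2\}\subset A\subset\{R^{-1/2}/C\le|z|\le2/3\}.
\]
On the part of $A$ where $|z|\asymp r$ we have $|g'|\asymp r$. Its image lies in $\D(3)\cap\D(-\beta,Cr^2)$, because $\eta=O(1/R)=O(r^2)$. By Lemma~\ref{lem:beta}, this part has mass $O(r^tX)$. Since $A$ meets $O(N)$ dyadic annuli, $F_k\le CNX$.

By \eqref{eqn:change} and \eqref{eqn:Koebe},
\[
  F_k=\int_A|z|^{-t}\,d\mu=(2^{1-t}+o(1))\int_{1/R\le|w-v|<1/8}|w-v|^{-t}\,d\mu+O(X).
\]
The domain of the last integral consists of $2N+O(1)$ dyadic annuli around $v$, and each contributes $O(X)$. Consider those with radius $r$ between $N/R$ and $1/N$. For them $r\to0$ and $\eta/r\to0$. By Lemma~\ref{lem:limit}(2), each contributes $(\log2+o(1))X/4$, uniformly in $r$. Only $O(\log N)$ annuli remain, and the lemma follows.
\end{proof}

We now pull this estimate back toward the small Julia set. As in \cite[\S10]{IK22}, the point is that only logarithmically many steps are needed.

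\begin{lem}\label{lem:escape}
We have
\[
  \int_{U'\setminus\D(3)}\rho^t\,d\mu_k\le CN\log N\,X_{k-1},\qquad
  \mu_k(U'\setminus\D(3))\le CR^{t/2}X_{k-1}.
\]
\end{lem}

\begin{proof}
For $j\ge1$, let $A^j$ be the set of points of $U'\setminus\D(3)$ which reach $A^0$ after exactly $j$ iterates of $g_k$. On $U'\setminus\D(3)$ we have $|g_k(z)|\ge|z|^{3/2}$. Since $\log R\asymp N$, this set is the union of the $A^j$ with $1\le j\le C\log N$. Moreover $g_k(A^{j+1})\subset A^j$.

By \eqref{eqn:difference}, $\Theta\le C\rho^t$ on $A^0$, and
\begin{equation}\label{eqn:outside}
  \Theta=(1+O(R^{-1/2}))\rho^t\qquad\text{on }U'\setminus\D(3).
\end{equation}
Formula \eqref{eqn:formula} gives $\int_{A^{j+1}}\rho^t\,d\mu_k\le\int_{A^j}\Theta\,d\mu_k$. Hence
\[
  \int_{A^j}\rho^t\,d\mu_k\le C(1+CR^{-1/2})^jF_k\le CF_k
\]
for all $j\le C\log N$. With Lemma~\ref{lem:annulus}, this proves the first inequality.

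By \eqref{eqn:change} and Lemma~\ref{lem:annulus},
\[
  \mu_k(A^1)\le C\int_{A^0}|w|^{-t/2}\,d\mu_k\le CR^{t/2}X_{k-1}.
\]
The sets $A^j$ with $j\ge2$ lie in $\D(CR^{1/4})$. By the first inequality, their total mass is at most $CR^{t/4}N\log N\,X_{k-1}$, which is smaller.
\end{proof}

\begin{lem}[Recursion]\label{lem:recursion}
For every level $k$,
\[
  (2^{t-1}-1)\int_{U'}\rho^t\,d\mu_k
  =F_k+\bigl(\tfrac12+o(1)\bigr)|\alpha_k|^{-t}X_{k+1}+O\bigl(X_{k-1}+2^{-N}X_k\bigr),
\]
where the middle term is absent if $k=K$.
\end{lem}

\begin{proof}
For $k<K$, let $B$ be the domain given by Lemma~\ref{lem:renormalization}(3) for $g_k$. For $k=K$, let $B$ be empty, and recall that $\mu_K(\{0\})=0$. Apply \eqref{eqn:formula} to $V=U\setminus B$. This shows that the left-hand side is equal to $E_1+E_2+E_3+E_4$, where
\begin{align*}
  E_1&=2^{t-1}\int_{g_k^{-1}(B)}\rho^t\,d\mu_k, &
  E_2&=\int_{A^0}\Theta\,d\mu_k,\\
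  E_3&=\int_{U'\setminus\D(3)}(\Theta-\rho^t)\,d\mu_k, &
  E_4&=\int_{\D(3)\setminus B}\Theta\,d\mu_k-\int_{\D(3)}\rho^t\,d\mu_k .
\end{align*}

On $g_k^{-1}(B)$ we have $\rho\to1/2$. Hence, for $k<K$,
\[
  E_1=\bigl(\tfrac12+o(1)\bigr)|\alpha_k|^{-t}\mu_{k+1}(g_{k+1}^{-1}(U))
     =\bigl(\tfrac12+o(1)\bigr)|\alpha_k|^{-t}X_{k+1}+O(R^{-t/2}X_k),
\]
by Lemma~\ref{lem:escape} at level $k+1$.

On $A^0$ we have $|w|\ge\sqrt R/C$, so $\Theta=|w|^{-t}(1+O(|w|/R))$. By Lemma~\ref{lem:annulus}, $E_2=F_k+O(X_{k-1})$. By \eqref{eqn:outside} and Lemma~\ref{lem:escape}, $E_3=O(X_{k-1})$.

To estimate $E_4$ for $k<K$, take $r\asymp1/R$ with $r\ge2\eta$ and $B\subset\D(-\beta,r)$. On $\D(-\beta,r)\setminus B$ we have $\Theta\le CR^{t/2}$. So by Lemma~\ref{lem:beta}, the disk $\D(-\beta,r)$ contributes $O(R^{-t/2}X_k)$ to each of the two integrals. On the rest of $\D(3)$, \eqref{eqn:difference} gives
\[
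  |\Theta-\rho^t|\le\frac{C\rho^t}{R\,|w+\beta|},
\]
and the integral of this is $O(R^{-1/2}X_k)$ by the same lemma. For $k=K$ we have $\eta=0$, and simply $E_4=O(X_k/R)$. Since $R^{-1/2}\asymp2^{-N}$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Consider a sequence $c\to-2$ in $\cM\setminus\{-2\}$. Put $t=t(c)$, and let $\mu$ be a $t$-conformal measure on $J_c$ of total mass $4$. The set $\cM$ is tangent to the half line $[-2,\infty)$ at $-2$ \cite{Ta90}. So by \eqref{eqn:eta},
\[
  \omega:=\eta/|\eta|\to1 .
\]

Fix $L>2$ and split the right-hand integral in \eqref{eqn:polynomial} along the circle $|w+\beta|=L|\eta|$. By \eqref{eqn:difference} with $R=\infty$ and Lemma~\ref{lem:beta}, the outer part is $O(\sqrt{|\eta|/L})$. In the inner part, substitute $w=-\beta+|\eta|u$, and let $\nu(E)=|\eta|^{-t}\mu(-\beta+|\eta|E)$. We obtain
\begin{equation}\label{eqn:split}
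  (2^{t-1}-1)\int\rho^t\,d\mu=|\eta|^{t/2}\,\Sigma_L+O\bigl(\sqrt{|\eta|/L}\bigr)+2^{t-1}\rho(0)^t\mu(\{0\}),
\end{equation}
where
\[
  \Sigma_L=\int_{\D(L)}\frac{|u-\omega|^{-t/2}-|u|^{-t/2}}{\bigl|2\beta-|\eta|u\bigr|^{t/2}}\,d\nu(u).
\]

Suppose for the moment that
\begin{equation}\label{eqn:a priori}
  t-1=O(\sqrt{|\eta|}).
\end{equation}
Then $|\eta|^{t/2}\sim\sqrt{|\eta|}$. By Lemma~\ref{lem:limit}, the left-hand side of \eqref{eqn:split} is $(\pi\log2+o(1))(t-1)$, and $\nu$ converges to the length on $[0,\infty)$. The function $|u|^{-t/2}$ is uniformly integrable near $0$ by Lemma~\ref{lem:beta}. The other singular term is positive, so truncating it gives
\begin{equation}\label{eqn:Sigma}
  \liminf\Sigma_L\ge\frac12\int_0^L\bigl(|u-1|^{-1/2}-u^{-1/2}\bigr)\,du=1+\sqrt{L-1}-\sqrt L .
\end{equation}
The last term of \eqref{eqn:split} is non-negative. Letting $L\to\infty$, we get
\[
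  \liminf\frac{t-1}{\sqrt{|\eta|}}\ge\frac1{\pi\log2}.
\]
If this inequality failed for some sequence, then \eqref{eqn:a priori} would hold along a subsequence on which it still fails. So it holds for every sequence. Since $\dim J_c\ge t$ and $|\eta|\sim\frac23|c+2|$, the lower limit in Theorem~\ref{thm:main} is at least $\Omega$.

Now let $c\in\cS$. Then $t=\dim J_c$ and $\mu(\{0\})=0$. By the first part of Lemma~\ref{lem:critical} and Lemma~\ref{lem:beta}, $\Sigma_3$ is bounded above. Also $\int\rho^t\,d\mu\ge1/C$. Hence \eqref{eqn:split} implies \eqref{eqn:a priori}.

By the second part of Lemma~\ref{lem:critical}, the function $|u-1|^{-t/2}$ is uniformly integrable as well. So $\Sigma_L$ converges to the right-hand side of \eqref{eqn:Sigma}. Letting $L\to\infty$ again, we conclude that
\[
  \dim J_c-1\sim\frac{\sqrt\eta}{\pi\log2}\sim\Omega\sqrt{c+2}.
\]
Together with Theorem~\ref{thm:Yoccoz}, this proves Theorem~\ref{thm:main}.\qed

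\section{Proof of Theorem~\ref{thm:Feigenbaum}}\label{sec:proof2}

We keep the notation of Section~\ref{sec:decorations}. The first step is a rough bound.

\begin{lem}\label{lem:rough}
For $1\le K\le\infty$ we have $t(c_{N,K})-1\le C\sqrt N\,2^{-N}$.
\end{lem}

\begin{proof}
Let $K<\infty$. Since $\rho\ge1/C$ on $\D(3)$, Lemmas~\ref{lem:annulus} and~\ref{lem:recursion} give
\[
  (t-1)X_k\le C\bigl(NX_{k-1}+4^{-N}X_{k+1}+2^{-N}X_k\bigr)\qquad(0\le k\le K).
\]
Put $q=\sqrt N\,2^N$, and choose $k$ for which $X_kq^{-k}$ is maximal. Then $X_k>0$, $X_{k-1}\le X_k/q$ and $X_{k+1}\le qX_k$. The bound follows.

The nested real windows shrink to the point $c_{N,\infty}$ \cite{GSw97,Ly97}, so $c_{N,K}\to c_{N,\infty}$ as $K\to\infty$. By lower semicontinuity,
\begin{equation}\label{eqn:semicontinuity}
  t(c_{N,\infty})\le\liminf_{K\to\infty}t(c_{N,K}).
\end{equation}
This settles the case $K=\infty$.
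\end{proof}

We can now evaluate every term in Lemma~\ref{lem:recursion}. Put
\[
  a=\pi\,4^{-N},\qquad b=\frac{N\log2}{2}.
\]
By Lemma~\ref{lem:rough}, $N(t-1)\to0$. Hence $\frac12|\alpha_k|^{-t}\sim a$ by Lemma~\ref{lem:renormalization}, and $F_k=(1+o(1))\,bX_{k-1}$ by Lemma~\ref{lem:annulus}. Lemma~\ref{lem:limit}(1) gives
\[
  \int_{\D(3)}\rho^t\,d\mu_k=\Bigl(\frac\pi4+o(1)\Bigr)X_k ,
\]
and Lemma~\ref{lem:escape} gives
\[
  (2^{t-1}-1)\int_{U'\setminus\D(3)}\rho^t\,d\mu_k=o(1)X_{k-1}.
\]
Therefore
\[
  \Bigl(\frac{\pi\log2}{4}+o(1)\Bigr)(t-1)X_k=(1+o(1))\,(aX_{k+1}+bX_{k-1})+O(2^{-N})X_k .
\]

Let
\[
  Y_k=(a/b)^{k/2}X_k,\qquad \Lambda=\frac{\pi\log2}{4\sqrt{ab}}\,(t-1).
\]
Then $\Lambda$ is bounded, and $2^{-N}=o(\sqrt{ab})$. The recursion becomes
\begin{equation}\label{eqn:Jacobi}
  (\Lambda+o(1))\,Y_k=(1+o(1))\,(Y_{k-1}+Y_{k+1}),
\end{equation}
where the errors tend to zero as $N\to\infty$, uniformly in $k$ and $K$. All the $Y_k$ are non-negative, $Y_{-1}=0$ and $Y_0>0$.

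For a finite $L\le K$, put $s_k=\sin\frac{(k+1)\pi}{L+2}$. These numbers are positive for $0\le k\le L$, and
\[
  \sum_{k=0}^Ls_k(Y_{k-1}+Y_{k+1})=2\cos\frac{\pi}{L+2}\sum_{k=0}^Ls_kY_k+s_LY_{L+1}.
\]
Multiply \eqref{eqn:Jacobi} by $s_k$ and sum. If $K<\infty$, take $L=K$. Then $Y_{L+1}=0$, and we obtain
\begin{equation}\label{eqn:Lambda}
  \Lambda=2\cos\frac{\pi}{K+2}+o(1)
\end{equation}
uniformly in $K$. If $K=\infty$, we obtain $\Lambda\ge2\cos\frac{\pi}{L+2}-o(1)$ uniformly in $L$, so $\Lambda\ge2-o(1)$. The opposite inequality follows from \eqref{eqn:semicontinuity} and the finite case. Thus \eqref{eqn:Lambda} holds for all $K$. By the definition of $\Lambda$,
\[
  t-1=\Lambda\sqrt{\frac{8N}{\pi\log2}}\;2^{-N}.
\]

It remains to identify $t$ with $\dim J_c$. For $K<\infty$ this is Theorem~\ref{thm:known}(3). For $K=\infty$ and large $N$, we have $\dim J_c<2$ by \cite{AL06}. So $J_c$ has zero area, and Theorem~\ref{thm:known}(4) applies. This proves the first formula of Theorem~\ref{thm:Feigenbaum}. The second follows from it, because $c_{N,K}+2\sim\frac32\pi^24^{-N}$ by \eqref{eqn:eta} and Lemma~\ref{lem:renormalization}.\qed

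\end{document}
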